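# A short proof of the Cedó–Okniński classification of simple solutions of order $p^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cedó and Okniński classified a family of simple involutive solutions of the Yang–Baxter equation of order $p^2$. We give a short elementary proof of their theorem. One count of cosets produces affine coordinates, and the remaining equations are linear. Simplicity follows by iterating the squaring map. The hypothesis of indecomposability turns out to be unnecessary. We then extend the argument to all finite orders, which also answers a later question of Cedó and Okniński.

## 1. Introduction

A *solution* is a finite non-empty set $X$ with an involution $r(x,y)=(\sigma_x(y),\gamma_y(x))$ of $X\times X$ such that all $\sigma_x,\gamma_y$ are bijective and $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$. It is determined by the maps $\sigma_x$. A solution is

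- *irretractable* if the $\sigma_x$ are pairwise distinct;
- *indecomposable* if they generate a transitive group;
- *simple* if $|X|>1$ and every epimorphism from $X$ onto a solution is bijective or constant.

Cedó and Okniński [2] study solutions on a product $X=Y\times Z$ of the form
$$\sigma_{(i,j)}(k,l)=\bigl(\tau_j(k),\,d_{i,\tau_j(k)}(l)\bigr),\tag{1}$$
with maps $\tau_j\colon Y\to Y$ and $d_{i,k}\colon Z\to Z$.

Their examples [2, 4] are as follows. Let $A$ be a finite abelian group, let $t\in\operatorname{Aut}(A)$, and let $J\colon A\to A$ satisfy
$$J(-a)=J(a),\qquad J(ta)-J(0)=t\bigl(J(a)-J(0)\bigr).\tag{2}$$
The second condition says that the map $J-J(0)$ commutes with $t$, or equivalently with every power of $t$. (In [2], $J(a)$ is written $j_a$.) Let $X(A,t,J)$ be the set $A\times A$ with
$$\sigma_{(i,j)}(k,l)=\bigl(tk+j,\ t(l-J(tk+j-i))\bigr).$$

**Theorem 1.** *Let $p$ be a prime.*

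*(a) Every irretractable solution of the form (1) with $|Y|=|Z|=p$ is isomorphic to some $X(\mathbb F_p,t,J)$ with $J$ non-constant.*

*(b) Every $X(\mathbb F_p,t,J)$ with $J$ non-constant is a simple, indecomposable, irretractable solution.*

Part (a), with the additional hypothesis of indecomposability, is the main theorem of [2] (Theorem 5.3). Part (b) is [2, Theorem 5.1] and its proof.

### Previous proofs

I know of two earlier routes to this classification.

The original proof [2] shows that the groups $\langle\tau_j\rangle$ and $\langle d_{i,k}\rangle$ are abelian-by-cyclic, by presenting them as quotients of structure groups of auxiliary solutions. It compares their cyclic quotients and then treats two cases separately, using the structure of solvable transitive groups of prime degree. Simplicity is deduced from the classification of indecomposable solutions of prime order [7] and a lemma on fibres of epimorphisms [1].

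Dietzel, Properzi and Trappeniers [6] later classified all indecomposable solutions of order $p^2$, without assuming (1). They use permutation braces and a theorem of Lucchini on imprimitive groups. They first settle the case where the permutation group is a $p$-group, and then apply an extension procedure. Their more general theorem is not reproved here.

### What is new

The main contribution is the proof of Theorem 1 in Section 3. It uses no structure groups, braces, solvability or earlier classification. Its only input from Yang–Baxter theory is the standard reformulation (3) of the definition, which both earlier proofs also use. The key observation is that the set $\{\tau_j^{-1}\}$ has $p$ elements and a non-trivial stabilizer under left multiplication, so it is a single coset.

Section 4, which is not needed for Theorem 1, removes the primality assumption. Put
$$\Delta_a(w)=J(w+a)-J(w),$$
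and call a subgroup $B\le A$ *stable* if $tB=B$ and $\Delta_b(w)\in B$ for all $b\in B$ and $w\in A$.

**Theorem 2.**

*(a) Every simple solution of the form (1) with $|Y|,|Z|>1$ is isomorphic to some $X(A,t,J)$. In particular, $|Y|=|Z|$.*

*(b) The solution $X(A,t,J)$ is simple if and only if $J$ is non-constant and the only stable subgroups are $0$ and $A$.*

To my knowledge, (a) is new. In (b), necessity is [4, Theorem 3.4]. Sufficiency was known for $t=1$ [3, Theorem 3.6], and more generally when $|A|$ or the order of $t$ is odd [4, Theorem 3.5]. The general case is [4, Question 3.6].

## 2. Notation

Put $x\cdot y=\sigma_x^{-1}(y)$. We use Rump's reformulation of the axioms [8]: permutations $\sigma_x$ of a finite set $X$ define a solution, through $r(x,y)=(\sigma_x(y),\sigma_x(y)\cdot x)$, if and only if
$$(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)\qquad\text{for all }x,y,z\in X.\tag{3}$$
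Homomorphisms of solutions are the maps that preserve this product.

A *congruence* is an equivalence relation such that $x\sim x'$ and $y\sim y'$ imply $x\cdot y\sim x'\cdot y'$. It is preserved by every $\sigma_x^{-1}$, and hence by the finite group they generate. The fibres of a homomorphism form a congruence. Conversely, the quotient by a congruence is a solution: it satisfies (3), and its left multiplications are surjective, hence bijective. So a solution with $|X|>1$ is simple exactly when every congruence other than equality is universal, that is, has a single class.

In (1), each $\tau_j$ is surjective and each $d_{i,k}$ is injective, so all are permutations. With $\alpha_j=\tau_j^{-1}$ and $\delta_{i,k}=d_{i,k}^{-1}$, the form (1) reads
$$(i,j)\cdot(k,l)=\bigl(\alpha_j(k),\,\delta_{i,k}(l)\bigr).$$
This form is preserved when $Y$ and $Z$ are relabelled independently. With $s=t^{-1}$, the product in $X(A,t,J)$ is
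$$(i,j)\cdot(k,l)=\bigl(s(k-j),\ sl+J(k-i)\bigr).\tag{4}$$

For $x=(i,j)$, $y=(k,l)$ and $z=(u,v)$, the two coordinates of (3) are the identities
$$\alpha_{\delta_{i,k}(l)}\,\alpha_j=\alpha_{\delta_{k,i}(j)}\,\alpha_l,\tag{5}$$
$$\delta_{\alpha_j(k),\alpha_j(u)}\,\delta_{i,u}=\delta_{\alpha_l(i),\alpha_l(u)}\,\delta_{k,u}.\tag{6}$$
The proof in [2] starts from an equivalent pair of identities.

## 3. Proof of Theorem 1

### Part (a)

By irretractability, the $\alpha_j$ are pairwise distinct and the $\delta_{i,k}$ are not all equal.

**Step 1: the maps $\alpha_j$.** Let
$$\Sigma=\{\alpha_j:j\in Z\},\qquad H=\{g\in\operatorname{Sym}(Y):g\Sigma=\Sigma\}.$$
The set $\Sigma$ is a union of right cosets of the group $H$, so $|H|$ divides $|\Sigma|=p$. Letting $j$ run through $Z$ in (5) gives
$$\alpha_{\delta_{i,k}(l)}\,\Sigma=\Sigma\,\alpha_l.\tag{7}$$
The right side does not depend on $i,k$. Choosing $l$ at which two of the $\delta_{i,k}$ differ, we get $\alpha_m\Sigma=\alpha_{m'}\Sigma$ with $m\ne m'$. Thus $H\neq1$. Hence $|H|=p$, and $\Sigma=H\alpha$ for every $\alpha\in\Sigma$.

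For $m=\delta_{i,k}(l)$, equation (7) now reads $\alpha_mH\alpha_l=H\alpha_m\alpha_l$. So $\alpha_m$ normalizes $H$.

The group $H$ is generated by a $p$-cycle. Label $Y$ by $\mathbb F_p$ so that $H$ is the group of translations. Since $\alpha_m$ normalizes $H$, there is $s\ne0$ with $\alpha_m(k+1)=\alpha_m(k)+s$ for all $k$. Therefore $\Sigma=H\alpha_m$ consists of the $p$ affine maps of slope $s$, and we can label $Z$ by $\mathbb F_p$ so that
$$\alpha_j(k)=s(k-j).$$

**Step 2: the maps $\delta_{i,k}$.** Since $\alpha_m\alpha_j(u)=s^2u-s(sj+m)$ for all $m,j,u$, equation (5) becomes
$$\delta_{i,k}(l)-sl=\delta_{k,i}(j)-sj.$$
This says exactly that
$$\delta_{i,k}(l)=sl+c(i,k)$$
for a function $c$ with $c(i,k)=c(k,i)$.

**Step 3: the function $c$.** Equation (6) now becomes
$$c\bigl(s(k-j),s(u-j)\bigr)-s\,c(k,u)=c\bigl(s(i-l),s(u-l)\bigr)-s\,c(i,u).\tag{8}$$
The right side does not involve $j$, so $c$ is unchanged when both arguments are translated by the same amount. Thus $c(i,k)=J(k-i)$ for some function $J$, which is even because $c$ is symmetric.

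Now (8) says exactly that $J(sa)-sJ(a)$ is independent of $a$. Equivalently, $J-J(0)$ commutes with $s$. We have obtained (2) and (4), with $t=s^{-1}$. Finally, $J$ is non-constant because the $\delta_{i,k}$ are not all equal. ∎

### Part (b)

Read backwards, Steps 2 and 3 show that (2) and (4) imply (5) and (6), over any finite abelian group $A$. So $X(A,t,J)$ is always a solution.

Let $A=\mathbb F_p$ and let $J$ be non-constant, so that $J$ has no non-zero period. Left multiplication by $(i,j)$ determines $j$ and the function $k\mapsto J(k-i)$, and hence also $i$. So $X$ is irretractable.

Let $\sim$ be a congruence with $x\sim x'$, where $x'-x=(a,b)\neq(0,0)$. Call the sets $\{k\}\times A$ *columns*.

**Some column contains two distinct equivalent points.** If $b=0$, then $x\cdot z$ and $x'\cdot z$ are equivalent and lie in the same column. They are distinct for some $z$, by irretractability.

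If $b\ne0$, use the squaring map
$$T(i,j)=(i,j)\cdot(i,j)=\bigl(s(i-j),\ sj+J(0)\bigr).$$
It preserves $\sim$, and by induction
$$T^n(x')-T^n(x)=\bigl(s^n(a-nb),\ s^nb\bigr).\tag{9}$$
Choose $n\ge0$ with $nb=a$.

**That column lies in one class.** Call it $C$. The relation $\sim$ is preserved by the *shears*
$$\sigma_{(i',0)}\sigma_{(i,0)}^{-1}\colon\ (k,l)\longmapsto\bigl(k,\ l+t(J(k-i)-J(k-i'))\bigr).\tag{10}$$
Since $J$ is non-constant, one of them acts on $C$ as a non-zero translation. So the restriction of $\sim$ to $C$ is invariant under all translations. Its classes are therefore the cosets of a non-zero subgroup of $\mathbb F_p$, and $C$ lies in one class.

**All of $X$ is one class.** The set $C\cdot C$ also lies in one class, and $C\cdot C=X$ by (4).

Thus $X$ is simple. The orbits of $\langle\sigma_x:x\in X\rangle$ form a congruence other than equality, so $X$ is also indecomposable. ∎

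## 4. Arbitrary finite orders

### Proof of Theorem 2(a)

Only Step 1 used primality. We replace it by three applications of simplicity.

**The $\alpha_j$ are distinct.** By (5), $\alpha_l=\alpha_{l'}$ implies $\alpha_{\delta_{i,k}(l)}=\alpha_{\delta_{i,k}(l')}$. Hence we get a congruence by declaring $(i,j)\sim(i',j')$ when $i=i'$ and $\alpha_j=\alpha_{j'}$. It is not universal, as $|Y|>1$, so it is equality.

**The $\alpha_j$ are affine.** Fix $i\in Y$ and $o\in Z$, and put $\beta_j=\alpha_{\delta_{i,i}(j)}$. Equation (5) gives $\beta_l\alpha_j=\beta_j\alpha_l$, so we may define
$$g_j=\alpha_j\alpha_o^{-1}=\beta_o^{-1}\beta_j.$$
The product $\beta_o\,g_lg_j\,\alpha_o=\beta_l\alpha_j$ is symmetric in $j,l$. Hence $K=\langle g_j:j\in Z\rangle$ is abelian. The $\beta_j$ are a rearrangement of the $\alpha_j$, so for suitable $m,n$,
$$\alpha_o^{-1}g_j\alpha_o=\alpha_o^{-1}\alpha_j=\beta_m^{-1}\beta_n=g_m^{-1}g_n.$$
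Thus $\alpha_o$ normalizes $K$.

As every $\alpha_j$ lies in $K\alpha_o$, having first coordinates in the same $K$-orbit is a congruence. It is not equality, as $|Z|>1$. So $K$ is transitive, and being abelian it is regular.

Identify $Y$ with an abelian group $A$ so that $K$ is its group of translations. Since $\alpha_o$ normalizes $K$, it is affine, with some linear part $s\in\operatorname{Aut}(A)$. We can therefore identify $Z$ with a subset of $A$ so that $\alpha_j(k)=s(k-j)$. Then $g_j$ is translation by $s(o-j)$, so the differences of elements of $Z$ generate $A$.

**$Z$ is all of $A$.** Step 2 gives $\delta_{i,k}(l)=sl+c(i,k)$ for $l\in Z$, with $c$ symmetric. Hence $sZ+c(i,k)=Z$ for all $i,k$. For $B=\{b\in A:Z+b=Z\}$, it follows that $sB=B$ and that all $c(i,k)$ are congruent modulo $B$.

So having second coordinates congruent modulo $B$ is a congruence. It is not equality, as $|Y|>1$, so it is universal. Thus $B$ contains all differences of elements of $Z$, which gives $B=A$ and $Z=A$.

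Step 3 now yields (2) and (4). ∎

### Proof of Theorem 2(b)

We may assume $A\neq0$. If $J$ is constant, having equal second coordinates is a congruence. If $B$ is stable, the cosets of $B\times B$ form a congruence. So the conditions are necessary.

Assume now that they hold. We have
$$\Delta_{sa}(sw)=s\Delta_a(w),\qquad \Delta_{a+b}(w)=\Delta_a(w+b)+\Delta_b(w).$$
By the second identity, the condition on $\Delta_b$ in the definition of stability need only be checked for $b$ in a generating set. By the first, the periods of $J$ form a stable subgroup, and the differences of values of $J$ generate a stable subgroup. Hence $J$ has no non-zero period, and the differences of its values generate $A$.

For $x=(i,j)$ and $z=(k,l)$, formula (4) and the evenness of $J$ give
$$\bigl(x+(a,b)\bigr)\cdot z=x\cdot z+\bigl(-sb,\ \Delta_a(i-k)\bigr).\tag{11}$$
Formulas (9) and (10) remain valid over $A$. Let $\sim$ be a congruence other than equality. We distinguish two cases, in a way similar to [2, 3, 4].

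**Case 1: $(k,l)\sim(k,l+b)$ for some $k,l$ and some $b\ne0$.** The shears (10) generate all translations of this column, so the relation holds for all $l$. Multiplying on the left by $(0,j)$, and letting $j,l$ vary, gives $y\sim y+(0,sb)$ for all $y\in X$. This shows that the subgroup
$$B=\{b\in A: y\sim y+(0,b)\text{ for all }y\in X\}$$
is non-zero and satisfies $sB=B$.

By (11) with $a=0$, we have $y\sim y+(-sb,0)$ for all $y\in X$ and $b\in B$. Thus $x\sim x+(a,0)$ for all $x\in X$ and $a\in B$. For such $a$, formula (11) gives
$$x\cdot z\sim x\cdot z+\bigl(0,\Delta_a(i-k)\bigr).$$
For fixed $i,k$, the product $x\cdot z$ runs through $X$ as $j,l$ vary. So $B$ is stable, and $B=A$. We may therefore change either coordinate of a point freely without leaving its class, and $\sim$ is universal.

**Case 2: no column contains two distinct equivalent points.** We derive a contradiction. Let $D=\{x'-x:x\sim x'\}$, and let $S\le A$ be generated by the second coordinates of elements of $D$. By (9), $sS=S$. By (11),
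$$(a,b)\in D\ \Longrightarrow\ (-sb,\Delta_a(w))\in D\quad\text{for all }w\in A.$$
Since $J$ has no non-zero period, this shows that $S\ne0$. Applying the implication twice gives $\Delta_{-sb}(w)\in S$ for all $(a,b)\in D$ and $w\in A$. So $S$ is stable, and $S=A$.

Fix $x\sim x+(a,b)$. By (11), there is a function $h\colon A\to A$ with
$$(k,l)\sim\bigl(k-sb,\ l+h(k)\bigr)\qquad\text{for all }k,l.\tag{12}$$
Let $(k,l)\mapsto(k,l+\varphi(k))$ be one of the shears (10). Apply it to (12) with $l=0$, and compare the result with (12) for $l=\varphi(k)$. This gives
$$\bigl(k-sb,\ h(k)+\varphi(k-sb)\bigr)\sim\bigl(k,\varphi(k)\bigr)\sim\bigl(k-sb,\ h(k)+\varphi(k)\bigr).$$
Hence $\varphi(k-sb)=\varphi(k)$. As $S=A$, the function $\varphi$ is constant.

This holds for every shear, so each function $\Delta_a$ is constant. In other words, $L=J-J(0)$ is additive. It is even, and it is injective because $J$ has no non-zero period. Therefore $2A=0$.

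Let $m$ be the odd part of the order of $s$. Since $2A=0$, the endomorphism $s^m-1$ is nilpotent, so its kernel is non-zero. The kernel is stable because $L$ commutes with $s$. Hence $s^m=1$.

Choose $(a,b)\in D$ with $b\neq0$. By (9) with $n=m$, also $(a+b,b)\in D$. By (11), every $y\in X$ is then equivalent to both
$$y+(sb,\,La)\qquad\text{and}\qquad y+(sb,\,La+Lb).$$
These are distinct points of one column, a contradiction. ∎

### Consequences

1. The subgroup $V_a$ of [4] is the smallest stable subgroup containing all $\Delta_a(w)$. Suppose that $A\neq0$ and $V_a=A$ for all $a\ne0$. Then $J$ is non-constant, and every non-zero stable subgroup contains some $V_a$ with $a\neq 0$. So the solution is simple, which answers [4, Question 3.6] affirmatively.

2. Let $A=\mathbb Z/(n)$ with $n>1$, and suppose that $J(b)-J(0)$ is a unit for all $b\ne0$. Then every non-zero stable subgroup contains a unit, so the solution is simple. This recovers the simplicity of the families in [2, Theorems 4.7 and 4.9], without hypothesis (ii) of Theorem 4.7.

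3. Theorem 4.12 of [2] claimed simple solutions of the form (1) with $|Y|>|Z|>1$. Its authors have since noted that the construction is incorrect [5]. Theorem 2(a) shows that no such solutions exist.

## References

[1] M. Castelli, F. Catino, G. Pinto, *Indecomposable involutive set-theoretic solutions of the Yang–Baxter equation*, J. Pure Appl. Algebra 223 (2019), 4477–4493.

[2] F. Cedó, J. Okniński, *Constructing finite simple solutions of the Yang–Baxter equation*, Adv. Math. 391 (2021), 107968; arXiv:2012.08400.

[3] F. Cedó, J. Okniński, *New simple solutions of the Yang–Baxter equation and solutions associated to simple left braces*, J. Algebra 600 (2022), 125–151; arXiv:2112.07271.

[4] F. Cedó, J. Okniński, *New simple solutions of the Yang–Baxter equation and their permutation groups*, arXiv:2401.12904.

[5] F. Cedó, J. Okniński, *Simple solutions of the Yang–Baxter equation of cardinality $p^n$*, Publ. Mat. 70 (2026), 303–313; arXiv:2407.07907.

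[6] C. Dietzel, S. Properzi, S. Trappeniers, *Indecomposable involutive set-theoretical solutions to the Yang–Baxter equation of size $p^2$*, arXiv:2403.18653.

[7] P. Etingof, T. Schedler, A. Soloviev, *Set-theoretical solutions to the quantum Yang–Baxter equation*, Duke Math. J. 100 (1999), 169–209.

[8] W. Rump, *A decomposition theorem for square-free unitary solutions of the quantum Yang–Baxter equation*, Adv. Math. 193 (2005), 40–55.

Theorem and question numbers in [2]–[4] refer to the arXiv versions.
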